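# A short proof that Hilbert schemes of points commute with localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skjelnes and Walter showed that inverting sections of line bundles on a scheme $X$ amounts to inverting their norms on the Hilbert scheme of points of $X$. In particular, for a point $P$ of a projective scheme, the Hilbert scheme of $\operatorname{Spec}\mathcal O_{X,P}$ is noetherian and is the intersection of the Hilbert schemes of the open neighbourhoods of $P$. We give a short proof that compares only subsets and stalks. We also prove the theorem for non-separated $X$, a case included in the original statement but not covered by the original argument.

## 1. Statement and background

Fix a base scheme $S$ and an integer $n\ge 1$. For $S$-schemes $X$ and $T$, write $X_T=X\times_S T$. Let $\mathcal Hilb_X(T)$ be the set of closed subschemes of $X_T$ that are finite locally free of rank $n$ over $T$. A scheme representing this functor is written $\operatorname{Hilb}^n_X$.

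An intersection of open subschemes always carries the induced topology and the restricted structure sheaf. If $s$ is a section of an invertible sheaf $L_s$ on $X$, let $X_s$ be the open set where $s$ does not vanish. For any collection $\Sigma$ of such sections, put
$$X_\Sigma=\bigcap_{s\in\Sigma}X_s .$$
This is the *localized scheme* $\Sigma^{-1}X$ of [SW].

Let $q:W\to T$ be finite locally free of rank $n$, and let $s$ be a section of an invertible sheaf $L$ on $W$. Then $q_*L$ is locally free of rank $n$: locally on $T$ it is a direct summand of some $(q_*\mathcal O_W)^r$, and $L$ is trivial on the fibres of $q$. The *norm* $N(s)$ is the determinant of $s:q_*\mathcal O_W\to q_*L$. It is a section of the invertible sheaf $\mathcal Hom(\wedge^nq_*\mathcal O_W,\wedge^nq_*L)$. It commutes with base change on $T$, because $q$ is affine.

**Theorem** ([SW, 5.5 and 5.6]). *Let $X$ be any $S$-scheme such that $\mathcal Hilb_X$ is represented by a scheme $H$. Let $Z$ be the universal family, with projections $p:Z\to X$ and $q:Z\to H$. Let $\Sigma$ be any collection of sections of invertible sheaves on $X$, and put $\mathcal N=(N(p^*s))_{s\in\Sigma}$.*

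*Then $X_\Sigma$ and $H_{\mathcal N}$ are schemes, and $H_{\mathcal N}$ represents $\mathcal Hilb_{X_\Sigma}$, with universal family $Z\times_HH_{\mathcal N}$. In particular,*
$$\operatorname{Hilb}^n_{X_\Sigma}=\bigcap_{s\in\Sigma}\operatorname{Hilb}^n_{X_s}.$$
*This scheme is noetherian if $H$ is.*

**Corollary** ([SW, "Result" and 5.7]). *Let $X\to S$ be a projective morphism of noetherian schemes, and let $P\in X$ be any point. Then $\mathcal Hilb_{\operatorname{Spec}\mathcal O_{X,P}}$ is represented by a noetherian scheme, namely*
$$\bigcap_{U\ni P}\operatorname{Hilb}^n_U ,$$
*where $U$ runs over all open neighbourhoods of $P$.*

### Previous work

The case of the affine line is due to Laksov and Skjelnes [LaS, Sk]. The only proof of the general statements that I know is that of Skjelnes and Walter [SW]. It builds a theory of "generalized fraction rings", which are colimits of tensor products of invertible modules.

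Two later results give representability by other means. Gustavsen, Laksov and Skjelnes [GLS] construct the Hilbert scheme of points of any affine scheme over an affine base. Rydh [R, §3] uses Weil restriction to show that affine morphisms and monomorphisms induce morphisms of the same kind on Hilbert stacks of points. For separated $X$, it follows that $\mathcal Hilb_{X_\Sigma}$ is affine over $H$. The norm description, the intersection formula and the noetherian property are not part of these two results.

### What is new

**A simpler proof (§§2–3).** The plan of embedding in $H$ and cutting out by norms is that of [SW], as is the use of extended ideals to prove the noetherian property. The simplification is that generalized fraction rings and their module theory can be dropped entirely. A localization is a topological embedding that preserves stalks, so every remaining question is about sets of points.

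| Step | In [SW] | Here |
|---|---|---|
| Construct $X_\Sigma$ | Limits from EGA IV §8; generalized fraction rings (2.1, 3.2–3.7) | One formula |
| Noetherian property | Open immersions, then colimits (2.5–2.7) | The identity $A_{\mathfrak p}=B_{\mathfrak p}$ of local rings |
| Families on $X_\Sigma$ are families on $X$ | Modules over generalized fraction rings (3.8–3.11) | The same identity, and finite maps are closed |
| Identify the locus in $H$ | Comparison of localized algebras and families (4.2, 4.5, 5.2, 5.3) | A determinant over a field |

No result of [SW], [GLS] or [R] is used. Apart from basic scheme theory, the only input is the existence of the Hilbert scheme of a projective scheme. As in [SW], this is needed only for the Corollary.

**The non-separated case (§4).** The proof in [SW] relies on their Proposition 3.11, which asserts for every $X$ that a family on $X_\Sigma$ is closed in $X_T$. This can fail when $X$ is not separated. Take $S=T=\mathbb A^1$, and let $X$ be the line with doubled origin. Either of the two lines has the form $X_s$ and is finite of rank one over $T$, but it is not closed in $X$ (this example appears in [LuS, §1]). We show that the existence of $H$ excludes this behaviour, so the Theorem holds as stated. Section 4 is not needed for separated $X$ or for the Corollary.

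## 2. Two lemmas

**Lemma 1.** *The locally ringed space $X_\Sigma$ is a scheme. It is affine over $X$, and it is noetherian if $X$ is. A morphism of schemes $f:T\to X$ factors through $X_\Sigma$ if and only if $f(T)\subseteq X_\Sigma$, and then it factors uniquely. Consequently $X_\Sigma\times_XT=T_{f^*\Sigma}$ for every $f$.*

*Proof.* Consider the following scheme, which is affine over $X$:
$$Y=\operatorname{Spec}_X\Big(\operatorname{Sym}\Big(\bigoplus_{s\in\Sigma}L_s\Big)\Big/\,(s-1: s\in\Sigma)\Big).$$
A lift of $f$ to $Y$ is a collection of linear forms $\lambda_s:f^*L_s\to\mathcal O_T$ with $\lambda_s(f^*s)=1$. Such forms exist exactly when every $f^*s$ is nowhere zero, and they are then unique. So $Y$ has the stated universal property. In particular, $Y\to X$ is a monomorphism with image $X_\Sigma$.

It remains to show that $Y\to X$ is a topological embedding that preserves stalks, and that $Y$ is noetherian if $X$ is. We may assume $X=\operatorname{Spec}A$ and $Y=\operatorname{Spec}B$.

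Let $\mathfrak q\in Y$ lie over $\mathfrak p\in X_\Sigma$. The morphism $\operatorname{Spec}A_{\mathfrak p}\to X$ lands in every open set containing $\mathfrak p$, so it factors through the monomorphism $Y\to X$. Hence $Y\times_X\operatorname{Spec}A_{\mathfrak p}=\operatorname{Spec}A_{\mathfrak p}$, which gives
$$A_{\mathfrak p}=B_{\mathfrak p}=B_{\mathfrak q}.$$
Thus stalks are preserved.

Now let $J\subseteq B$ be an ideal and put $I=\ker(A\to B/J)$. Localization is exact, so $I_{\mathfrak p}=J_{\mathfrak p}$ under the identification above. Thus $IB$ and $J$ agree at every $\mathfrak q$, and $J=IB$. Therefore every closed subset of $Y$ is the preimage of a closed subset of $X$. Moreover, if $A$ is noetherian, then every $J$ is finitely generated. ∎

The last paragraph is the standard argument for flat epimorphisms of rings; compare [La, Ch. IV].

**Lemma 2.** *Let $W\to T$ be finite locally free of rank $n$, and let $s$ be a section of an invertible sheaf $L$ on $W$. Then $N(s)$ is nonzero at $t\in T$ if and only if $s$ is nowhere zero on the fibre $W_t$.*

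*Proof.* Base change to the residue field of $t$. Then $W=\operatorname{Spec}C$ for a finite-dimensional algebra $C$, and $L\cong C$. Multiplication by $s$ has nonzero determinant if and only if it is bijective, that is, if and only if $s$ is a unit. ∎

## 3. Proofs of the Theorem and the Corollary

*Proof of the Theorem.* Put $Y=X_\Sigma$. By Lemma 1, $Y$ and $H_{\mathcal N}$ are schemes, and $Y_T$ is a localization of $X_T$ for every $S$-scheme $T$. We claim that, naturally in $T$,
$$\mathcal Hilb_Y(T)=\{\,W\in\mathcal Hilb_X(T)\;:\;W\subseteq Y_T\text{ as a set}\,\}.\tag{1}$$

If $W$ belongs to the right side, it factors through the monomorphism $Y_T\to X_T$. So $W=W\times_{X_T}Y_T$ is a closed subscheme of $Y_T$.

Conversely, let $W\in\mathcal Hilb_Y(T)$. The composite $j:W\to Y_T\to X_T$ is a topological embedding and is surjective on stalks, because both factors are. Hence
$$j\text{ is a closed immersion as soon as its image is closed.}\tag{2}$$
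If $X$ is separated over $S$, then $j$ is the composite of its graph $W\to W\times_TX_T$, which is a closed immersion, and the projection to $X_T$, which is finite. So its image is closed. For non-separated $X$, the image is closed by §4. This proves (1).

Now let $W=Z\times_HT$ be the family classified by $f:T\to H$. Then
$$\begin{aligned}
W\in\mathcal Hilb_Y(T)
&\iff \text{every } s\in\Sigma \text{ is nowhere zero on } W &&\text{by (1)}\\
&\iff \text{every } f^*N(p^*s) \text{ is nowhere zero on } T &&\text{by Lemma 2}\\
&\iff f \text{ factors through } H_{\mathcal N} &&\text{by Lemma 1.}
\end{aligned}$$
So $H_{\mathcal N}$ represents $\mathcal Hilb_Y$, with universal family $Z\times_HH_{\mathcal N}$. It is noetherian if $H$ is, by Lemma 1. The case $\Sigma=\{s\}$ gives $\operatorname{Hilb}^n_{X_s}=H_{N(p^*s)}$, and the intersection formula follows. ∎

*Proof of the Corollary.* Here $X$ is separated over $S$. By Grothendieck's theorem ([G]; see also [AK, §2]), $\mathcal Hilb_X$ is represented by a scheme $H$ of finite type over $S$. In particular $H$ is noetherian.

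The proof of (1) applies verbatim with $Y$ replaced by any open subscheme $U\subseteq X$. So $\mathcal Hilb_U$ is represented by
$$H(U)=\{h\in H: p(Z_h)\subseteq U\}=H\setminus q(Z\setminus p^{-1}U),$$
which is open because $q$ is finite.

Choose an affine open $V\ni P$, and let $\Sigma$ be the set of functions on $V$ that do not vanish at $P$. Then $V_\Sigma=\operatorname{Spec}\mathcal O_{X,P}$. By the Theorem applied to $V$, its Hilbert functor is represented by the noetherian scheme $\bigcap_{s\in\Sigma}H(V_s)$. The $V_s$ form a basis of neighbourhoods of $P$, so this intersection equals $\bigcap_{U\ni P}H(U)$. ∎

By (1), both intersection formulas also hold as equalities of subfunctors of $\mathcal Hilb_X$.

## 4. The non-separated case

It remains to prove the following when $X$ is not separated. The argument adapts an idea of Lundkvist and Skjelnes [LuS]: infinitesimal families are always closed, and formal families in a representable functor are effective.

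**Proposition.** *Suppose that $\mathcal Hilb_X$ is represented by a scheme $H$. Let $Y=X_\Sigma$ and $W\in\mathcal Hilb_Y(T)$. Then $W$ is a closed subset of $X_T$.*

*Proof.* The morphism $j:W\to X_T$ is affine by Lemma 1, hence quasi-compact. The image of a quasi-compact morphism is closed if it is stable under specialization [H, II.4.5]. So suppose that some $w\in W$ specializes to a point $x\notin W$.

*Step 1: pass to a complete local base.* Let $R$ be the local ring at $x$ of the reduced closure of $w$. It is a domain. Let $\sigma:\operatorname{Spec}R\to X_T$ be the natural map.

Invertible sheaves on $\operatorname{Spec}R$ are trivial, so $\sigma^{-1}(Y_T)=\operatorname{Spec}R'$ for an ordinary ring of fractions $R'$ of $R$. The closed subscheme $\sigma^{-1}(W)$ contains the generic point, so it is all of $\operatorname{Spec}R'$. Since $W$ is finite over $T$, the morphism $j$ is of finite type. So $R'$ is a finitely generated $R$-algebra, and a common denominator $\pi\neq0$ of the generators gives $R'=R[1/\pi]$. As $x\notin W$, the element $\pi$ is not a unit of $R$.

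Replace $R$ by its localization at a prime minimal over $\pi$. Then each ring $R_m=R/\pi^mR$, for $m\ge1$, has exactly one prime ideal. The ring $A=\varprojlim R_m$ is local and surjects onto each $R_m$. In $A$, the element $\pi$ is not a unit. It is not nilpotent either, because $\pi^m\notin\pi^{m+1}R$.

Base change along $\operatorname{Spec}A\to\operatorname{Spec}R\to X_T\to T$. We may now assume that $T=\operatorname{Spec}A$, with closed point $t$, and that $\sigma$ is a section of $X_T\to T$ such that
$$\sigma^{-1}(W)=\operatorname{Spec}A[1/\pi]\ \text{ is nonempty and does not contain } t.\tag{3}$$

*Step 2: use $H$.* Put $T_m=\operatorname{Spec}R_m$ and $W_m=W\times_TT_m$. The space underlying $X_{T_m}$ is the fibre $X_t$. The finitely many points of $W_m$ have residue fields finite over $\kappa(t)$, so they are closed in $X_t$. By (2), $W_m\in\mathcal Hilb_X(T_m)$.

We obtain compatible $S$-morphisms $T_m\to H$, all with the same image point. Choose an affine neighbourhood $\operatorname{Spec}C$ of that point, lying over an affine open of $S$. The maps $C\to R_m$ give a map $C\to A$, hence an $S$-morphism $T\to H$. It classifies a *closed* subscheme $W'\subseteq X_T$ with $W'\times_TT_m=W_m$ for all $m$.

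The closed subscheme $j^{-1}(W')$ of $W$ contains every $W_m$. Since $A$ is local, $\Gamma(W,\mathcal O_W)$ is a free $A$-module of rank $n$, so it injects into $\prod_m\Gamma(W_m,\mathcal O_{W_m})$. Hence the ideal of $j^{-1}(W')$ is zero, and $W\subseteq W'$.

By (3), the closed subset $\sigma^{-1}(W')$ of the local scheme $T$ is therefore nonempty, so it contains $t$. But $W'_t=W_t$, so $t\in\sigma^{-1}(W)$. This contradicts (3). ∎

## References

[AK] A. Altman and S. Kleiman, *Compactifying the Picard scheme*, Adv. Math. 35 (1980), 50–112.

[G] A. Grothendieck, *Techniques de construction et théorèmes d'existence en géométrie algébrique IV: les schémas de Hilbert*, Séminaire Bourbaki, exp. 221 (1960/61).

[GLS] T. S. Gustavsen, D. Laksov and R. M. Skjelnes, *An elementary, explicit, proof of the existence of Hilbert schemes of points*, J. Pure Appl. Algebra 210 (2007); arXiv:math/0506161.

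[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[La] D. Lazard, *Autour de la platitude*, Bull. Soc. Math. France 97 (1969), 81–128.

[LaS] D. Laksov and R. M. Skjelnes, *The Hilbert scheme parameterizing finite length subschemes of the line with support at the origin*, Compositio Math. 126 (2001); arXiv:math/9912137.

[LuS] C. Lundkvist and R. Skjelnes, *Non-effective deformations of Grothendieck's Hilbert functor*, Math. Z. 258 (2008); arXiv:math/0603473.

[R] D. Rydh, *Representability of Hilbert schemes and Hilbert stacks of points*, Comm. Algebra 39 (2011); arXiv:0802.3807.

[Sk] R. M. Skjelnes, *Resultants and the Hilbert scheme of points on the line*, Ark. Mat. 40 (2002).

[SW] R. M. Skjelnes and C. Walter, *Infinite intersections of open subschemes and the Hilbert scheme of points*, arXiv:math/0205239 (2002). Numbering refers to the arXiv version.
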